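# On embeddings between II₁ factors arising from 2-cocycles of $\mathbb Z^2\rtimes\Gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_\theta(\Gamma)$ be the crossed product of the rotation von Neumann algebra of angle $\theta$ by a non-amenable group $\Gamma\subset SL(2,\mathbb Z)$. Nicoara, Popa and Sasyk proved that a separable II₁ factor $N$ contains $M_\theta(\Gamma)$, up to amplification, for at most countably many $\theta$. We compute this set of angles when $N$ is any finite or infinite tensor product of factors $M_{\theta_j}(\Lambda_j)$, with no assumption on the index or the relative commutant of the embedding. The answer is an equation in $\bigwedge^2_{\mathbb Q}\mathbb R$. In particular, the infinite tensor power of $M_\theta(SL(2,\mathbb Z))$ remembers the field $\mathbb Q(\theta)$, and for transcendental $\theta$ its finite tensor powers detect the degree of rational functions. We also determine which sets of angles occur for general separable $N$.

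## 0. Introduction

Separability arguments based on the relative property (T) show that certain families of II₁ factors cannot all be embedded into one separable factor. They do not say which members of the family do embed. We consider this question for the rotation HT factors of Popa ([P1]).

Put $\chi(s)=e^{2\pi\sqrt{-1}s}$, and $[x,y]=x_1y_2-x_2y_1$ for $x,y\in\mathbb R^2$. For $\theta\in\mathbb R$, let $R_\theta$ be the tracial von Neumann algebra generated by unitaries $a_x$, $x\in\mathbb Z^2$, with
$$a_xa_y=\chi(\tfrac\theta2[x,y])a_{x+y},\qquad \tau(a_x)=0\quad(x\ne0).$$
The group $SL(2,\mathbb Z)$ acts on it by $\sigma_g(a_x)=a_{gx}$. If $\Gamma\subset SL(2,\mathbb Z)$ is non-amenable, then $M_\theta(\Gamma)=R_\theta\rtimes\Gamma$ is a II₁ factor. It is a cocycle group algebra of $\mathbb Z^2\rtimes\Gamma$, denoted $M_\alpha(\Gamma)$ in [NPS], with $\alpha=\chi(\theta)$.

As in [PV], write $M\hookrightarrow_sN$ if $M$ embeds into some amplification of $N$, and set
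$$\mathcal S_\Gamma(N)=\{\theta\in\mathbb R: M_\theta(\Gamma)\hookrightarrow_sN\}.$$
Nicoara, Popa and Sasyk proved that $\mathcal S_\Gamma(N)$ is countable whenever $N$ is separable (0.1 and 2.3 in [NPS]). For specified pairs of angles, Popa had shown that an irrational rotation HT factor does not embed into a rational one ([P1]). For torsion free groups, he reduced isomorphism of the irrational ones to cocycle conjugacy ([P3]). Popa and Vaes ([PV]) later computed the relation $\hookrightarrow_s$ on several other families of factors, built from Bernoulli actions.

To state our result, let $\mathcal D(\Gamma,\Lambda)$ be the set of determinants of the matrices $C\in GL(2,\mathbb Q)$ that conjugate a finite index subgroup of $\Gamma$ into $\Lambda$. This set may be empty. It equals $\mathbb Q^\times$ if $\Lambda$ has finite index in $SL(2,\mathbb Z)$.

**0.1. Theorem.** *Let $J$ be finite or countable, let $\Gamma$ and $\Lambda_j$, $j\in J$, be non-amenable subgroups of $SL(2,\mathbb Z)$, and let $\theta,\theta_j\in\mathbb R$. Then*
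$$M_\theta(\Gamma)\hookrightarrow_s\overline{\bigotimes}_{j\in J}M_{\theta_j}(\Lambda_j)$$
*if and only if there are a finite non-empty set $I\subset J$ and numbers $r_i\in\mathcal D(\Gamma,\Lambda_i)$, $\lambda_i\in\mathbb R\setminus\{0\}$, $i\in I$, such that*
$$1\wedge\theta=\sum_{i\in I}r_i\,\lambda_i\wedge(\lambda_i\theta_i)\qquad\text{in }\textstyle\bigwedge^2_{\mathbb Q}\mathbb R.\tag{0.1}$$

Up to normalization, $\lambda\wedge\lambda\theta$ is the Sah–Arnoux–Fathi invariant of the rotation of angle $\theta$ on a circle of length $\lambda$ (see [Vo]). For a single target factor the theorem reads as follows.

**0.2. Corollary.** *$M_\theta(\Gamma)\hookrightarrow_sM_{\theta'}(\Lambda)$ if and only if $\theta=\frac{a\theta'+b}{c\theta'+d}$ for some $a,b,c,d\in\mathbb Q$ with $ad-bc\in\mathcal D(\Gamma,\Lambda)$.*

Tensor products recover the field generated by the angles, together with its filtration by degree in the case of one transcendental angle.

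**0.3. Corollary.** *$1^\circ$. The set $\mathcal S_\Gamma(\overline\bigotimes_jM_{\theta_j}(\Lambda_j))$ is contained in the field $\mathbb Q(\theta_j:j\in J)$. Equality holds if every $\Lambda_j$ has finite index in $SL(2,\mathbb Z)$ and every angle is repeated infinitely often.*

*$2^\circ$. Let $\theta$ be transcendental, let $\Lambda\subset SL(2,\mathbb Z)$ have finite index, and let $F\in\mathbb Q(x)$ be non-constant. Then $M_{F(\theta)}(\Gamma)\hookrightarrow_sM_\theta(\Lambda)^{\bar\otimes k}$ if and only if $\deg F\le k$.*

We also obtain the optimal form of the countability theorem for arbitrary targets.

**0.4. Theorem.** *Fix a non-amenable $\Gamma\subset SL(2,\mathbb Z)$. A subset of $\mathbb R$ equals $\mathcal S_\Gamma(N)$ for some separable II₁ factor $N$ if and only if it is at most countable and is stable, wherever they are defined, under the maps $\theta\mapsto\frac{a\theta+b}{c\theta+d}$ with $a,b,c,d\in\mathbb Q$ and $ad-bc\in\mathcal D(\Gamma,\Gamma)$.*

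The main difficulty is the necessity of (0.1). Popa's deformation/rigidity argument places the unitaries $a_y$ in a tensor product of rotation algebras, but gives no regularity for their Fourier expansions. We prove that, on a corner, the expansion of $a_y$ is concentrated within bounded distance of a linear function of $y$, uniformly in $y$. To do this we rescale the dual torus action at the first scale where the best linear approximation fails. The rescaled limit turns out to be linear itself, which produces a better approximation and hence a contradiction.

This scheme is modelled on blow-up arguments in regularity theory. The use of the amenable action on the projective line comes from Ozawa ([O]). The embeddings that prove sufficiency are built from Rieffel's Heisenberg modules ([R1,2]). Their equivariance under Weil operators was used for C\*-crossed products by cyclic groups in [BCHL].

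Section 1 associates an ergodic structure to an embedding. Section 2 classifies the rescaled limits, and Section 3 proves the concentration result. Theorem 0.1 is proved in Section 4, its corollaries in Section 5, and Theorem 0.4 in the Appendix. We do not determine the admissible amplification constants, nor do we treat the higher dimensional families of [NPS].

## 1. Equivariant fields arising from an embedding

For a tracial algebra such as $N$ or $Q$, the script letter denotes its tensor product with $B(\ell^2)$, equipped with the trace $\operatorname{Tr}$. We use the following known facts, where $\Gamma\subset SL(2,\mathbb Z)$ is non-amenable.

**(T)** A unitary representation of $\mathbb Z^2\rtimes\Gamma$ with almost invariant vectors has non-zero $\mathbb Z^2$-invariant vectors ([Bu]). Hence $R_\theta\subset M_\theta(\Gamma)$ is rigid: trace preserving unital completely positive maps of an ambient algebra that converge pointwise to the identity converge uniformly on the $a_y$ ([P1]).

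**(P)** Let $e\in\mathcal N$ be a projection of finite trace, let $P\subset e\mathcal Ne$ be generated by a group of unitaries $\mathcal G$, and let $B\subset N$. The following conditions are equivalent, and are denoted $P\prec B$ (2.1 and 2.3 in [P2]; Appendix C of [V]).

- There are a homomorphism $\psi$ of $P$ into a corner of some $M_r(B)$ and a non-zero partial isometry $W\in e\mathcal N$ with $xW=W\psi(x)$ for all $x\in P$.
- The bimodule $eL^2\langle\mathcal N,e_{\mathcal B}\rangle e$ has a non-zero $P$-central vector.
- No sequence $g_n\in\mathcal G$ satisfies $\|E_{\mathcal B}(xg_ny)\|_2\to0$ for all $x,y\in\mathcal N$.

**(A)** Every $\Lambda\subset SL(2,\mathbb Z)$ acts amenably on $\mathbb P^1=\mathbb P^1(\mathbb R)$. That is, there are continuous maps $\mu_n:\mathbb P^1\to\operatorname{Prob}(\Lambda)$ with $\sup_\xi\|h\mu_n(h^{-1}\xi)-\mu_n(\xi)\|_1\to0$ for all $h\in\Lambda$ (Section 5.4 of [BO]).

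**(H)** The hyperbolic elements of $\Gamma$ span $M_2(\mathbb R)$ and have infinitely many eigenlines. By Poincaré recurrence, the only $\Gamma$-invariant probability measure on $\mathbb R^2$ is $\delta_0$. Likewise, a probability measure on $M_2(\mathbb R)$ invariant under conjugation by $\Gamma$ is carried by the scalar matrices.

Until the end of Section 3, we fix $N=\overline\bigotimes_jM_{\theta_j}(\Lambda_j)$ and a unital embedding $\pi:M_\theta(\Gamma)\to e\mathcal Ne$, with $0<\operatorname{Tr}(e)<\infty$. Put $P=\pi(R_\theta)$ and $Q_I=\overline\bigotimes_{i\in I}R_{\theta_i}$. Elements of $L^2\mathcal N$ have Fourier expansions over $G=\bigoplus_j(\mathbb Z^2\rtimes\Lambda_j)$. The *mass* of such an element on a subset of $G$ is the squared norm of the corresponding part of its expansion.

**1.1. Lemma.** *After cutting $\pi$ by a projection in its commutant and conjugating it, we may assume that there is a finite non-empty $I\subset J$ with the following properties, where $Q=Q_I$.*

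*$1^\circ$. Let $p$ be the support of $d=E_{\mathcal Q}(e)$. There are unitaries $v_y\in p\mathcal Qp$, satisfying the multiplication rule of the $a_y\in R_\theta$, such that $\pi(a_y)=ev_y=v_ye$.*

*$2^\circ$. For each $i\in I$ there is a sequence $y_n$ such that the mass of $ev_{y_n}$ on each fibre of $G\to\mathbb Z^2\rtimes\Lambda_i$ tends to $0$.*

*These properties persist if we cut by a projection of $\mathcal Q$ commuting with $\pi$ and with the $v_y$.*

*Proof.* The groups $\Lambda_j$ have the Haagerup property. So there are positive definite functions on $G$ tending pointwise to $1$, each of which is supported on a finite subproduct, indexed by some $I$, and vanishes at infinity modulo $(\mathbb Z^2)^I$. Applying (T) to the associated multipliers, and then (P), gives $P\prec Q_I$ for some finite $I$. Choose $I$ minimal. It is non-empty because $P$ is diffuse.

The supremum of the projections $WW^*$, over all intertwiners $W$ of $P$ into $Q_I$ as in (P), commutes with the normalizer of $P$. We cut by it. A maximality argument then writes $e$ as a sum of countably many projections $W_mW_m^*$. Conjugate by the row $(W_m)$ and put $v_y=\bigoplus_m\psi_m(\pi(a_y))$. These elements commute with $d$, and restricting them to its support gives $1^\circ$.

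Since $P\not\prec Q_{I\setminus\{i\}}$, there are $y_n$ such that the mass of $ev_{y_n}$ on every coset of $(\mathbb Z^2)^{I\setminus\{i\}}$ tends to $0$. The mass of $ev_y$ on a coset of $(\mathbb Z^2)^I$ does not depend on $y$. Such a coset meets a fibre of $G\to\mathbb Z^2\rtimes\Lambda_i$ in at most one coset of $(\mathbb Z^2)^{I\setminus\{i\}}$. This proves $2^\circ$. The last assertion holds because cutting preserves $P\not\prec Q_{I\setminus\{i\}}$. $\square$

**1.2. Notations.** Write $I=\{1,\dots,k\}$, $\Lambda=\Lambda_1\times\dots\times\Lambda_k$ and $N=(Q\rtimes\Lambda)\bar\otimes S$. Let
$$\mathcal B=\{v_y\}'\cap p\mathcal Qp,$$
so that $d\in\mathcal B$. Denote the center of $\mathcal B$ by $\mathcal Z=L^\infty(X)$, where the probability measure $dx$ is proportional to $\operatorname{Tr}(d\,\cdot)$. For $\alpha=(g,h)\in\Gamma\times\Lambda$, put
$$\mathcal I_\alpha=\{w\in p\mathcal Q\sigma_h(p):\ w\sigma_h(v_y)=v_{gy}w\ \text{ for all }y\}.$$

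Let $z,z'$ lie in the $p$-corner of a von Neumann algebra containing $\mathcal Q$ to which $\sigma$ extends. We write $z\sim_\alpha z'$ if
$$w\sigma_h(z)=z'w,\qquad w\sigma_h(z^*)=z'^*w\qquad\text{for all }w\in\mathcal I_\alpha.$$
These pairs $(z,z')$ form a von Neumann algebra. A family $(z_s)$ indexed by a $(\Gamma\times\Lambda)$-set is *equivariant* if $z_s\sim_\alpha z_{\alpha s}$ for all $\alpha,s$. Its members then commute with $\mathcal I_{(1,1)}=\mathcal B$. An element $z$ is *invariant* if it commutes with the $v_y$ and $z\sim_\alpha z$ for all $\alpha$.

An *equivariant field* is a Borel map $F$ from $X$ to a standard Borel $(\Gamma\times\Lambda)$-space such that $\varphi(F)\sim_\alpha\varphi(\alpha^{-1}F)$ for all bounded Borel functions $\varphi$. It is enough to check this on a countable separating family of functions. An equivariant Borel function of equivariant fields is again an equivariant field. By an *$i$-field* we mean an equivariant field $A:X\to M_2(\mathbb R)$ for the action $\alpha A=h_iAg^{-1}$.

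**1.3. Lemma.** *$1^\circ$. If $\Lambda$ acts trivially on the target of an equivariant field, then the law of the field is $\Gamma$-invariant.*

*$2^\circ$. Let $i\in I$. If $m:C(\mathbb P^1)\to\mathcal Z$ is a positive linear map with $m(\varphi)\sim_\alpha m(\varphi\circ h_i^{-1})$ for all $\varphi$ and $\alpha=(g,h)$, then $m=0$.*

*Proof.* $1^\circ$. Denoting by $u_g$ the canonical unitaries of a crossed product, expand
$$\pi(u_g)=\sum_{h,s}w_{h,s}u_h\otimes s,\tag{1.1}$$
where $h\in\Lambda$ and $s$ runs over the canonical basis of $S$. Then $w_{h,s}\in\mathcal I_{(g,h)}$ and
$$\sum w_{h,s}w_{h,s}^*=d=\sum\sigma_h^{-1}(w_{h,s}^*w_{h,s}).$$
If $z\sim_{(g,h)}z'$ for every $h$, it follows that
$$\operatorname{Tr}(z'd)=\sum\operatorname{Tr}(w_{h,s}\sigma_h(z)w_{h,s}^*)=\operatorname{Tr}(zd).$$

$2^\circ$. Take $\mu_n$ from (A) for $\Lambda_i$, and put $\eta_n(s)=m(\mu_n(\cdot)(s))^{1/2}$ for $s\in\Lambda_i$. For $x\in L^2\mathcal N$ with homogeneous components $x_h$, $h\in\Lambda_i$, define
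$$L_nx=\sum_{h,s}x_h\eta_n(s)\otimes\delta_{hs},\qquad L_n'x=\sum_s\eta_n(s)x\otimes\delta_s.$$
These are uniformly bounded maps into $\mathcal K=L^2\mathcal N\otimes\ell^2\Lambda_i$. We view $\mathcal K$ as a bimodule, in which $x_h$ acts on the left by $x_h$ tensored with translation by $h$, and the right action is on the first leg. Then $L_n$ is left modular, $L'_n$ is right modular, and $\|L_ne\|^2=\operatorname{Tr}(d\,m(1))$.

If $x=\pi(a_yu_g)$, then (1.1) gives $x_h\eta_n(s)=m(\mu_n(h^{-1}\cdot)(s))^{1/2}x_h$. By (A) and the inequality $|\sqrt a-\sqrt b|^2\le|a-b|$, we get $\|L_nx_h-L_n'x_h\|\to0$ for each $h$. Hence $\|L_nx-L'_nx\|\to0$. If $m\ne0$, the vectors $L_ne$ therefore give almost invariant vectors for the representation $\operatorname{Ad}\pi$ of $\mathbb Z^2\rtimes\Gamma$ on $e\mathcal Ke$.

Write $N=M_{\theta_i}(\Lambda_i)\bar\otimes N_0$. The bimodule $\mathcal K$ is the $L^2$-space of the basic construction over $R_{\theta_i}\bar\otimes\mathcal N_0$. Since $R_{\theta_i}$ is hyperfinite, $\mathcal K$ is weakly contained in $L^2\langle\mathcal N,e_{\mathcal N_0}\rangle$. Now (T) and (P) give $P\prec N_0$, contradicting 1.1.$2^\circ$. $\square$

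**1.4. Notations.** In order to subtract real frequencies, we enlarge $Q$ to $Q^+=Q\bar\otimes L((\mathbb R^2)^k)$, where $(\mathbb R^2)^k$ is given the discrete topology. Denote the new canonical unitaries by $a'_\xi$. The *$i$-th frequency* of $a_x\otimes a'_\xi$ is $x_i+\xi_i\in\mathbb R^2$. For $t\in\mathbb R^2$, let $\gamma^i_t$ be the automorphism that multiplies this element by $\chi([t,x_i+\xi_i])$. The group $\Lambda$ acts diagonally on $Q^+$, and $\sigma_h\gamma^i_t=\gamma^i_{h_it}\sigma_h$.

Fix a free ultrafilter $\omega$ on $\mathbb N$ and put
$$\mathcal Q^\omega=Q^\omega\bar\otimes B(\ell^2)\ \subset\ \widetilde{\mathcal Q}=(Q^+)^\omega\bar\otimes B(\ell^2).$$
A bounded sequence in $p\mathcal Q^+p$ that commutes with $d$ defines an element of $\widetilde{\mathcal Q}$, entry by entry. This respects products, because the spectral projections of $d$ away from $0$ have finite trace and increase to $p$.

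Given $i$, each sequence $t=(t_n)$ in $\mathbb R^2$ defines an automorphism $\gamma_t=(\gamma^i_{t_n})$ of $\widetilde{\mathcal Q}$. Given also a bounded sequence $\varepsilon_n>0$, let $T_0$ be the group of sequences with $\lim_\omega t_n/\varepsilon_n=0$. Let $\mathcal Q_\varepsilon\supset\mathcal Q$ be its fixed point algebra, with conditional expectation $E_\varepsilon$ and Jones projection $f$. The action $\sigma$ extends to $\langle\widetilde{\mathcal Q},f\rangle$, fixing $f$. We denote by $\widehat E$ the operator valued weight on this algebra given by $\widehat E(xfy)=xy$.

**1.5. Lemma.** *If $b\in p\langle\widetilde{\mathcal Q},f\rangle p$ is positive and invariant, and $\widehat E(b)\le p$, then $b=fb$.*

*Proof.* We first describe $f$, suppressing the factor $B(\ell^2)$. If $x=(x_n)$ is fixed by $T_0$, then
$$\lim_{\kappa\to0}\lim_{n\to\omega}\sup_{|t|\le\kappa\varepsilon_n}\|\gamma^i_t(x_n)-x_n\|_2=0.\tag{1.2}$$
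Indeed, otherwise a diagonal choice of $t_n$ gives an element of $T_0$ that moves $x$.

Let $\Pi_C$ act on the $n$-th term of a sequence by the Fejér multiplier $\prod_{l=1}^2(1-\varepsilon_n|\xi_l|/C)_+$ of the $i$-th frequency $\xi$. This map is unital completely positive, is self-adjoint on $L^2$, and has range fixed by $T_0$. By (1.2), $\Pi_Cx\to x$ as $C\to\infty$ whenever $x$ is fixed. Thus the sequences with frequencies $O(1/\varepsilon_n)$ are dense in the fixed point algebra. Moreover every $\Pi_C$ vanishes on the range of $1-f$. For vectors in that range, $\varepsilon_n|\xi|$ therefore tends to infinity in spectral measure.

For $\varphi\in C(\mathbb P^1)$, let $D_\varphi$ be the compression to the range of $1-f$ of the ultrapower of the Fourier multiplier $\varphi(\mathbb R\xi)$. The map $\varphi\mapsto D_\varphi$ is positive, $D_1=1-f$, and $\sigma_h(D_\varphi)=D_{\varphi\circ h_i^{-1}}$.

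We claim that $D_\varphi$ commutes with both actions of $\mathcal Q_\varepsilon$. Suppose $x_n$ has frequencies of size at most $C/\varepsilon_n$, and tile the frequency plane by squares of that side. Multiplication by $x_n$, on either side, is a sum of nine operators of norm at most $\|x_n\|$, each of which shifts the squares by a fixed step. Far from the origin, $\varphi(\mathbb R\xi)$ is uniformly close to a function that is constant on squares and has nearly equal values on adjacent squares. So the commutator vanishes in the limit, and the claim follows by density.

In particular $D_\varphi\in\mathcal Q'\cap\langle\widetilde{\mathcal Q},f\rangle$. Put
$$m(\varphi)=E_{\mathcal Q}\widehat E(b^{1/2}D_\varphi b^{1/2}).$$
This element commutes with the $v_y$ and with $\mathcal B$, so it lies in $\mathcal Z$. The map $m$ satisfies the hypothesis of 1.3.$2^\circ$. Hence $m(1)=0$, and faithfulness gives $(1-f)b=0$. $\square$

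**1.6. Corollary.** *$1^\circ$. Let $z\in p\mathcal Q^\omega p$ be a unitary commuting with the $v_y$. If $z^*\mathcal I_{(g,h)}\sigma_h(z)\subset\mathcal Q$ for all $(g,h)$, then $z\in\mathcal Q$.*

*$2^\circ$. After one more cut of $\pi$, every invariant element of $p\mathcal Q^\omega p$ is a scalar.*

*Proof.* $1^\circ$. Take $\varepsilon_n=1$. The projection $zfz^*$ is invariant, so 1.5 gives $z\in\mathcal Q_\varepsilon$, for every $i$. Each matrix entry of $z$ is thus approximated by sequences supported on a fixed finite set of frequencies. It therefore belongs to $Q$.

$2^\circ$. The invariant elements form a von Neumann algebra, which is contained in $\mathcal Z$ by $1^\circ$. This algebra contains its own ultrapower, so it has no diffuse summand. Any of its minimal projections commutes with $\pi$, by (1.1). We cut by one of them. $\square$

From now on we assume the conclusion of 1.6.$2^\circ$.

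## 2. Rescaled limits of the dual action

**2.1. Notations.** Fix $i\in I$, write $\gamma=\gamma^i$, and fix positive sequences $\varepsilon_n\to0$ and $\rho_n\to\infty$. We consider two kinds of equivariant projective representations $U^n:Y\to\mathcal U(p\mathcal Q^+p)$, where $Y$ is a subgroup of a real vector space $\bar Y$.

**Case I.** Here $Y=\mathbb Z^2$, $\bar Y=\mathbb R^2$ and $\alpha y=gy$. We are given a countably valued $i$-field $A$, possibly zero, and real numbers $s_n$. Put
$$U^n_y=\sum_{A_0}1_{\{A=A_0\}}v_y\otimes a'_{-s_nA_0y},$$
where $-s_nA_0y$ occupies the $i$-th slot. Let $\psi_n=\psi^{s_n}$, where
$$\psi^s(t,y)=\|\gamma_t(dv_y)-\chi(s[t,Ay])\,dv_y\|_2/\|d\|_2.$$

**Case II.** We are given a $j$-field $A$ with constant non-zero determinant, for some $j\in I$. Here $Y=\bar Y=M_2(\mathbb R)$ and $\alpha y=gyh_j^{-1}$. Put
$$U^n_y=U_y=\chi(\operatorname{tr}(yA)),\qquad\psi_n(t,y)=\|\gamma_t(dU_y)-dU_y\|_2/\|d\|_2.$$

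Let $T_1$ be the group of sequences in $\mathbb R^2$ for which $\bar t=\lim_\omega t_n/\varepsilon_n$ is finite. Let $Y_1$ be the group of sequences in $Y$ for which $\bar y=\lim_\omega y_n/\rho_n$ is finite, and let $Y_0$ be the subgroup where $\bar y=0$. Thus $T_1/T_0=\mathbb R^2$ and $Y_1/Y_0=\bar Y$. The group $T_1$ fixes $\mathcal Q$ pointwise.

The algebra $\mathcal C=\mathcal B'\cap p\widetilde{\mathcal Q}p$ contains $\mathcal Z$ in its center. It has the faithful $T_1$-invariant tracial state $\tau_0=\operatorname{Tr}(d^2\,\cdot)/\operatorname{Tr}(d^2)$, whose Hilbert norm we denote by $\|\cdot\|_0$. For $t\in T_1$ and $y\in Y_1$, define
$$U_y=(U^n_{y_n})_n\in\mathcal C,\qquad c(t,y)=\gamma_t(U_y)U_y^*,\qquad\Phi(t,y)=E_{\mathcal Q}(c(t,y)).$$
The factors $a'_\xi$ cancel in $c(t,y)$, so that $c(t,y)\in\mathcal Q^\omega$. This unitary commutes with $\mathcal B$ and with the constant unitaries $v_{y'}$, $y'\in\mathbb Z^2$. Hence $\Phi(t,y)\in\mathcal Z$. Directly from the definitions,
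$$\|c(t,y)-p\|_0=\lim_\omega\psi_n(t_n,y_n),\qquad c(t,y)\sim_\alpha c(h_it,\alpha y),\tag{2.1}$$
$$c(t+t',y)=\gamma_{t'}(c(t,y))\,c(t',y),\qquad c(t,y+y')=c(t,y)\,U_yc(t,y')U_y^*.\tag{2.2}$$

For $z\in\mathcal Z$ we have
$$\tau_0(z\Phi(t-t',y))=\tau_0(z\,c(t,y)c(t',y)^*),\qquad \tau_0(z\Phi(t,y-y'))=\tau_0(z\,c(t,y)c(t,y')^*).$$
So $\Phi$ is positive definite in each variable. Below, $\operatorname{Mean}$ denotes an invariant mean on an abelian group. Recall that all such means agree on coefficients of unitary representations, and that a normalized positive definite function with mean $1$ is identically $1$.

In the rest of this section we assume that
$$\psi_n(t,y)\le1\quad\text{whenever }|t|\le\varepsilon_n,\ |y|<\rho_n.\tag{2.3}$$

**2.2. Proposition.** *The unitary $c(t,y)$ depends only on $(\bar t,\bar y)$, and does so continuously. Moreover, $\Phi$ is given by an equivariant field $x\mapsto\Phi_x\in C(\mathbb R^2\times\bar Y)$.*

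*Proof. Step 1: $c=p$ on $T_0\times Y_0$.* Put $b=\operatorname{Mean}_{y\in Y_0}U_yfU_y^*$. It commutes with the $U_y$, $y\in Y_0$, and with the constant $v_{y'}$. By lower semicontinuity, $\widehat E(b)\le p$.

Let $w\in\mathcal I_\alpha$ be square integrable. Both $w\sigma_h(b)$ and $bw$ equal the projection of $wf$ onto the fixed vectors of the unitary representation $\xi\mapsto U_{\alpha y}\xi\sigma_h(U_y)^*$ of $Y_0$. Such $w$ are dense in $\mathcal I_\alpha$, as one sees by multiplying by spectral projections of $d$. So $b$ is invariant, and 1.5 gives $b=fb=bf$.

It follows that $b=c_0f$, where $c_0=\operatorname{Mean}_yU_yE_\varepsilon(U_y)^*$. This element lies in the closed convex hull of the $c(t,y)^*$ with $(t,y)\in T_0\times Y_0$. By (2.3), $\operatorname{Re}\tau_0(c_0)\ge1/2$.

Both $b$ and $U_yb=bU_y$ have range under $f$. Hence $c_0$ and $U_yc_0$ are fixed by $T_0$, for every $y\in Y_0$. Since $U_y^*\gamma_t(U_y)=c(t,-y)^*$, we get $c(t,y)c_0=c_0$ on $T_0\times Y_0$. The largest projection $q\le p$ satisfying $c(t,y)q=q$ on $T_0\times Y_0$ is therefore non-zero. It belongs to $\mathcal Q^\omega$ and is invariant by (2.1). So $q=p$.

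The diagonal argument used for (1.2) now gives
$$\lim_{\kappa\to0}\lim_{n\to\omega}\sup\{\psi_n(t,y):|t|\le\kappa\varepsilon_n,\ |y|\le\kappa\rho_n\}=0.\tag{2.4}$$

*Step 2: $c=p$ on $T_1\times Y_0$.* By (2.4), $t\mapsto\operatorname{Mean}_{y\in Y_0}\Phi(t,y)$ is a continuous positive definite function on $\mathbb R^2$. It is thus the Fourier transform of an equivariant field of probability measures on $\mathbb R^2$. Restrict these measures to $\mathbb R^2\setminus\{0\}$ and project them to $\mathbb P^1$. The result is zero, by 1.3.$2^\circ$. Hence the mean is identically $p$, which proves the step.

*Step 3: $c=p$ on $T_0\times Y_1$.* By (2.4), for $t\in T_0$ the function $\Phi(t,\cdot)$ is the Fourier transform of a field $\nu_{t,x}$ of probability measures on $\bar Y$. Likewise $\operatorname{Mean}_{t\in T_0}\Phi(t,\cdot)$ is the Fourier transform of a field $\nu_x$, and this field is equivariant. We use the pairing $[y,\eta]$ in Case I and $\operatorname{tr}(y\eta)$ in Case II. It suffices to show that $\nu_x=\delta_0$.

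In Case I, $\int\nu_x\,dx$ is $\Gamma$-invariant by 1.3.$1^\circ$, and (H) applies.

In Case II, the same reasoning shows that $A(x)^{-1}\eta$ is scalar for $\nu_x$-almost every $\eta$. It remains to see that it has trace zero. It is enough to prove this for each $\nu_{t,x}$, since the property can be read from the Fourier transform.

On $\gamma_{t_n}(p)L^2(\mathcal Q)p$, left multiplication by $\gamma_{t_n}(A)$ commutes with right multiplication by $A$. Let $(A',A)$ have their joint law in the normalized vector $\gamma_{t_n}(p)d$, and put $\eta_n=\rho_n(A'-A)$. The characteristic function of $(A,\eta_n)$ converges along $\omega$ to
$$(y',\bar y)\mapsto\tau_0\big(\chi(\operatorname{tr}(y'A))\,c(t,y)\big).$$
The laws are tight along $\omega$, by (2.4). So they converge to the law of $(A(x),\eta)$, where $x$ is distributed according to $\tau_0$ and $\eta$ according to $\nu_{t,x}$. Since the determinant of the field is constant,
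$$0=\rho_n(\det A'-\det A)=\det A\cdot\operatorname{tr}(A^{-1}\eta_n)+\rho_n^{-1}\det\eta_n.$$
In the limit, $\operatorname{tr}(A^{-1}\eta)=0$.

*Step 4: continuity.* By Steps 2 and 3 and the diagonal argument, $\|c(t,y)-p\|_0\to0$ when one of $\bar t,\bar y$ tends to $0$ while the other stays bounded. Together with (2.2), this proves the first assertion.

The function $\beta=(2-2\operatorname{Re}\Phi)^{1/2}$ is even and subadditive in each variable, and it bounds the increments of $\Phi$. Its supremum over the rational points of a product of two balls centered at $0$ is therefore at most a dimensional constant times its average over the doubled product. This average tends to $0$ in $L^2(\mathcal Z,\tau_0)$ when one radius shrinks. So, for almost every $x$, the function $\Phi_x$ is uniformly continuous on bounded sets of rational points. Its continuous extension is the required field. $\square$

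We now regard $c$ as a function on $\mathbb R^2\times\bar Y$. The next proof is a non-commutative version of the classical argument with three linear forms in the Kac–Bernstein theorem.

**2.3. Proposition.** *In Case I there is an $i$-field $B$ such that $c(t,y)=\chi([t,By])$. Either $B=0$, or $\det B$ is a non-zero constant.*

*Proof.* Write $\Phi_x(t,y)=\int\chi([t,\xi])\,dm_{y,x}(\xi)$. For a subspace $\ell\subset\mathbb R^2$, let $F_x(\ell)$ be the span of the supports of the $m_{y,x}$, $y\in\ell$. Its annihilator is the largest subspace of vectors $t$ with $\Phi_x(t,\ell)=1$. Positive definiteness in $y$ gives $F_x(\ell+\ell')=F_x(\ell)+F_x(\ell')$.

The function
$$(y,y')\mapsto\int_X\iint\min(1,|[\xi,\xi']|)\,dm_{y,x}(\xi)\,dm_{y',x}(\xi')\,dx$$
is continuous and vanishes at $(0,0)$. It is $\Gamma$-invariant by 1.3.$1^\circ$, because $\Lambda_i$ preserves $[\cdot,\cdot]$. So it vanishes on $\ell\times\ell$ whenever $\ell$ is an eigenline of a hyperbolic element of $\Gamma$. For such a line, $\dim F_x(\ell)\le1$ almost everywhere.

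The dimension of $F_x(\mathbb R^2)$ is invariant, hence constant. It cannot be $1$, by 1.3.$2^\circ$. If it is $0$, then $c=p$ and we take $B=0$. Suppose it is $2$, and choose three distinct eigenlines $\ell_1,\ell_2,\ell_3$. Any two of the spaces $F_j(x)=F_x(\ell_j)$ span $\mathbb R^2$, so these are three distinct lines.

The group $\mathbb R^2=T_1/T_0$ acts continuously on $\mathcal C\cap\mathcal Q_\varepsilon$. This algebra contains all the $U_y$, and its central subalgebra $\mathcal Z$ is fixed by the action. Approximating by step functions, we can therefore define $\gamma_{\mathbf t}$ and $c(\mathbf t,y)$ for measurable $\mathbf t:X\to\mathbb R^2$, and (2.2) still holds. A line is its own annihilator for $[\cdot,\cdot]$, so
$$\gamma_{\mathbf t}(U_y)=U_y\quad\text{if }\mathbf t\in F_j,\ \bar y\in\ell_j.\tag{2.5}$$

Let $\mathbf t\in F_j$. By (2.2) and (2.5), $c(\mathbf t,y)$ depends only on $y$ modulo $\ell_j$. For either index $j'\ne j$, it thus equals $c(\mathbf t,y')$ with $y'\in\ell_{j'}$, and so it is fixed by $F_{j'}$. The two lines $F_{j'}$ span the plane, so $c(\mathbf t,y)$ is fixed by the whole action. By (2.2), the same holds for arbitrary $\mathbf t$, and $c$ is multiplicative in its first variable.

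Now let $y\in\ell_j$. For either $j'\ne j$ we can write $c(\mathbf t,y)=c(\mathbf t',y)$ with $\mathbf t'\in F_{j'}$. If $\bar y'\in\ell_{j'}$, then by (2.5) the unitary $U_{y'}$ has the same scalar commutator with $\gamma_{\mathbf t'}(U_y)$ as with $U_y$. Hence it commutes with $c(\mathbf t,y)$. Using both choices of $j'$ and then (2.2), we see that all values of $c$ commute with all the $U_{y'}$. So $c$ is multiplicative in its second variable too.

Expanding $c(t+t',y+y')$ in two ways shows that the values of $c$ commute. By the spectral theorem, $c(t,y)=\chi([t,By])$, where $B$ is a random matrix over the abelian algebra generated by $\mathcal Z$ and these values. By (2.1), $\varphi(B)\sim_\alpha\varphi(h_i^{-1}Bg)$ for all bounded Borel $\varphi$. In particular $\det B$ is constant, by 1.6.$2^\circ$.

It remains to show that $B$ is $\mathcal Z$-measurable. We have $B\ell_j\subset F_j$ for $j=1,2,3$. So $B$ is a random scalar multiple of an invertible $\mathcal Z$-measurable matrix. Thus $\det B\ne0$, and all even bounded Borel functions of $B$ belong to $\mathcal Z$. Choose an odd Borel function $\varsigma:GL(2,\mathbb R)\to\{\pm1\}$ and put $z=\varsigma(B)$. For $w\in\mathcal I_{(g,h)}$,
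$$zw\sigma_h(z)=\varsigma(B)\,\varsigma(h_i^{-1}Bg)\,w\in\mathcal Q.$$
By 1.6.$1^\circ$, $z\in\mathcal Q$. Since $z$ commutes with $\mathcal B$ and the $v_y$, it lies in $\mathcal Z$. $\square$

**2.4. Proposition.** *In Case II, if there is an $i$-field $A_i$ of invertible matrices, then $c\equiv p$.*

*Proof.* Put $\phi(t,y)=\int_X\Phi_x(A_i(x)t,\,yA(x)^{-1})\,dx$. This function is continuous and positive definite in each variable. By 1.3.$1^\circ$,
$$\phi(gt,gyg^{-1})=\phi(t,y)\qquad(g\in\Gamma).$$
Let $g$ be hyperbolic, let $y\in\mathbb Rg$, and let $t$ be an eigenvector of $g$. Iterating $g$ or $g^{-1}$ gives $\phi(t,y)=\phi(0,y)=1$. Hence $\phi(\cdot,y)\equiv1$. These $y$ generate $M_2(\mathbb R)$ additively, by (H). So $\phi\equiv1$, and $\Phi_x\equiv1$ for almost every $x$. $\square$

## 3. A linearization result

**3.1. Theorem.** *There are a non-zero projection $p_0\in\mathcal B$ of finite trace, a finite index subgroup $\Gamma_0\subset\Gamma$, real numbers $\lambda_i\ne0$ and matrices $C_i\in GL(2,\mathbb Q)$ such that, for every $i\in I$, we have $C_i\Gamma_0C_i^{-1}\subset\Lambda_i$ and*
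$$\lim_{t\to0}\ \sup_{y\in\mathbb Z^2}\|\gamma^i_t(p_0v_y)-\chi(\lambda_i[t,C_iy])\,p_0v_y\|_2=0.\tag{3.1}$$

*Proof.* Put $\varepsilon_n=1/n$. For a threshold $0<\delta\le1$ and a function $\psi$ as in 2.1, define
$$\rho(\psi,\varepsilon)=\inf\{|y|:\ \psi(t,y)>\delta\text{ for some }|t|\le\varepsilon\}\in[0,\infty].$$
Suppose that the numbers $\rho_n=\rho(\psi_n,\varepsilon_n)$ are finite and tend to infinity. Then (2.3) holds. Moreover $c\not\equiv p$, since $\psi_n(t_n,y_n)>\delta$ for some $|t_n|\le\varepsilon_n$ and $|y_n|\le2\rho_n$.

*Step 1: existence of a field.* Fix $i$ and consider Case I with $A=0$ and $\delta=1$. Since $dv_y=E_{\mathcal Q}(ev_y)$, Lemma 1.1.$2^\circ$ gives a sequence $y_m$ along which the $i$-th frequency of $dv_{y_m}$ tends to infinity in spectral measure. By the Riemann–Lebesgue lemma, the average of $\psi^0(t,y_m)^2$ over any ball $|t|\le\varepsilon$ tends to $2$. Hence
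$$\sup_{|t|\le\varepsilon,\ y}\psi^0(t,y)>1\qquad\text{for every }\varepsilon>0.\tag{3.2}$$
So $\rho_n$ is finite, and it tends to infinity because $\gamma^i$ is continuous. Proposition 2.3 provides an $i$-field $A_i$ with constant non-zero determinant.

*Step 2: each $A_j$ is countably valued.* Consider Case II with $A=A_j$, for arbitrary $i$ and $\delta$. The sets $\{dU_y:|y|\le C\}$ are compact in $L^2$, so $\rho_n\to\infty$. By 2.4, the $\rho_n$ cannot all be finite. Thus, for every $i$,
$$\lim_{t\to0}\sup_y\|\gamma^i_t(dU_y)-dU_y\|_2=0.$$
Consequently the vectors $dU_y$ are uniformly approximated by their Fejér means. Since $dU_y=U_yd$, they are also uniformly concentrated on finitely many matrix entries. They therefore form a precompact subset of $L^2\mathcal Q$. The representation $y\mapsto\chi(\operatorname{tr}(yA_j))$ then has pure point spectrum, which means that the law of $A_j$ is purely atomic.

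*Step 3: the best multiple of $A_i$.* Fix $i$ and $0<\delta\le1/2$, and consider Case I with $A=A_i$. Put
$$\rho^*(\varepsilon)=\sup_{s\in\mathbb R}\rho(\psi^s,\varepsilon).$$
We claim that $\rho^*(\varepsilon)=\infty$ for some $\varepsilon>0$.

Suppose not, and choose $s_n$ with $\rho_n=\rho(\psi^{s_n},\varepsilon_n)\ge\rho^*(\varepsilon_n)/2$. Comparison with $s=0$ shows that $\rho_n\to\infty$. By 2.3, $c(t,y)=\chi([t,By])$ for an $i$-field $B$. The law of $A^{-1}B$ is invariant under conjugation by $\Gamma$, by 1.3.$1^\circ$. So $A^{-1}B$ is scalar by (H), and constant by 1.6.$2^\circ$. Write $B=bA$ and put
$$s_n'=s_n+\frac b{\varepsilon_n\rho_n}.$$
At the same scales $\varepsilon_n,\rho_n$, the limit associated with $(s'_n)$ is $\chi(-b[t,Ay])c(t,y)=p$. On the other hand, $\rho(\psi^{s'_n},\varepsilon_n)\le\rho^*(\varepsilon_n)\le2\rho_n$. So $\psi^{s'_n}(t_n,y_n)>\delta$ for some $|t_n|\le\varepsilon_n$ and $|y_n|\le3\rho_n$. This contradicts (2.1) and proves the claim.

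Take $s_m$ with $\rho(\psi^{s_m},\varepsilon)\to\infty$. For fixed $y\ne0$, the average of $\psi^s(t,y)^2$ over $|t|\le\varepsilon$ tends to $2$ as $|s|\to\infty$. Hence $(s_m)$ is bounded, and any limit point $s$ satisfies
$$\psi^s(t,y)\le\delta\qquad\text{for all }|t|\le\varepsilon,\ y\in\mathbb Z^2.$$
If $s'$ is obtained in the same way from another threshold, then
$$\|(\chi((s-s')[t,Ay])-p)d\|_2\le\|d\|_2$$
for all $y$ and all small $t$. Averaging the square over $t$ and letting $y\to\infty$ forces $s=s'$. So a single number $s$ satisfies $\lim_{t\to0}\sup_y\psi^s(t,y)=0$. By (3.2), $s\ne0$. Replacing $A_i$ by $sA_i$, we may assume $s=1$.

*Step 4: conclusion.* Choose an atom $(A_1^0,\dots,A_k^0)$ of the joint law of the $A_i$, and let $z\in\mathcal Z$ be the corresponding projection. Put $p_0=z1_{[\eta,1]}(d)$, with $\eta>0$ so small that $p_0\neq0$. Then $p_0=xd$ for a bounded $x\in z\mathcal B$ whose support has finite trace. Since $\|\gamma^i_t(x)-x\|_2\to0$, Step 3 gives (3.1) with $A_i^0$ in place of $\lambda_iC_i$.

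By 1.3.$1^\circ$, the law of $\Lambda_iA_i$ on $\Lambda_i\backslash GL(2,\mathbb R)$ is $\Gamma$-invariant. Its atom $\Lambda_iA_i^0$ therefore has a finite orbit. So there is a finite index subgroup $\Gamma_0\subset\Gamma$ with $A_i^0\Gamma_0(A_i^0)^{-1}\subset\Lambda_i$ for all $i$. As $\Gamma_0$ spans $M_2(\mathbb Q)$, the matrix $A_i^0$ normalizes $M_2(\mathbb Q)$. By the Skolem–Noether theorem, $A_i^0=\lambda_iC_i$ with $C_i$ rational. $\square$

## 4. The relation between the angles

Fix $r_i=\det C_i$ for $1\le i\le k$. Replacing $(\lambda_i,C_i)$ by $(\lambda_i/m,mC_i)$, with $m$ a positive integer, changes neither (0.1) nor (3.1). We therefore assume that the $C_i$ have integer entries.

Let $\Theta$ be the diagonal bilinear form on $\mathbb R^{k+1}$ with entries $\theta,-r_1\theta_1,\dots,-r_k\theta_k$. For $\lambda=(1,\lambda_1,\dots,\lambda_k)$, let $V_\lambda$ be the smallest subspace defined over $\mathbb Q$ that contains $\lambda$.

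**4.1. Lemma.** *Equation (0.1) holds if and only if there is a rational symmetric bilinear form $q$ on $V_\lambda$ such that $\lambda$ lies in the radical of $\Theta|_{V_\lambda}-q$.*

*Proof.* Write $\lambda=\sum_a\mu_az_a$ in a rational basis of $V_\lambda$. By the minimality of $V_\lambda$, the $\mu_a$ are linearly independent over $\mathbb Q$. The difference between the two sides of (0.1) is $\sum_a\mu_a\wedge\Theta(z_a,\lambda)$. By Cartan's lemma in exterior algebra, it vanishes exactly when $\Theta(z_a,\lambda)=\sum_bq_{ab}\mu_b$ for a rational symmetric matrix $(q_{ab})$. $\square$

In both directions of the proof we use
$$L=\mathbb Z^{k+1}\otimes\mathbb Z^2,\qquad L_0=(V_\lambda\cap\mathbb Z^{k+1})\otimes\mathbb Z^2,\qquad W=(V_\lambda/\mathbb R\lambda)\otimes\mathbb R^2.$$
The lattice $L$ carries the alternating form $\Omega=\Theta\otimes[\cdot,\cdot]$. For $l=(y_0,\dots,y_k)\in L$, put $\phi(l)=(y_i-\lambda_iy_0)_{i=1}^k$. On $L_0$ we identify $\phi$ with the quotient map to $W$. It has dense image in $W$, because no non-zero rational functional on $V_\lambda$ vanishes at $\lambda$.

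**4.2. Proof of necessity in Theorem 0.1.** Take the data given by Theorem 3.1. Then $r_i\in\mathcal D(\Gamma,\Lambda_i)$. On $\mathcal H=p_0L^2\mathcal Q$, define
$$\varrho(l)\xi=v_{y_0}\xi a_x^*,\qquad x=(C_1y_1,\dots,C_ky_k).$$
This is a projective representation of $L$ with cocycle $\chi(\Omega/2)$.

Suppose that $\phi(l)$ stays in a bounded set. By (3.1), the actions $\gamma^i$ are equicontinuous on the vectors $p_0v_{y_0}a_x^*$. These vectors are also uniformly concentrated on finitely many matrix entries, so they form a precompact set in $L^2\mathcal Q$. Moreover
$$\varrho(l)\xi=(p_0v_{y_0}a_x^*)\operatorname{Ad}a_x(\xi),$$
and $\operatorname{Ad}a_x$ belongs to the compact group of dual automorphisms of $\mathcal Q$. Applying this to $l$ and to $-l$, we see that the $\varrho(l)$ form a precompact subset of $\mathcal U(\mathcal H)$.

Let $K$ be the closure of $\{(\mathbb T\varrho(l),\phi(l)):l\in L_0\}$ in $(\mathcal U(\mathcal H)/\mathbb T)\times W$. The projection $K\to W$ is proper and has dense image. So $K$ is a locally compact abelian group, with a compact subgroup $K_0$ such that $K/K_0=W$. Commutators of unitary lifts define a continuous bicharacter $\beta$ on $K$, which extends $\chi(\Omega)$.

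Since $\widehat{K_0}$ is discrete, the subgroup $K_1=\{\kappa\in K_0:\beta(\kappa,K_0)=1\}$ has finite index $m$ in $K_0$. The map $\kappa\mapsto\beta(\kappa,\cdot)$ sends $K_1$ continuously into the vector group $\widehat W$, so it is trivial on $K_1$. Hence $\beta^m$ descends to $W\times W$, where it has the form $\chi(m\beta_0)$ for a real bilinear form $\beta_0$.

It follows that $\tilde q=\Omega-\beta_0\circ(\phi\times\phi)$ is rational on $L_0$. Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, and put $q(z,z')=\tilde q(z\otimes e_1,z'\otimes e_2)$. This is a rational form on $V_\lambda$, and $\Theta-q$ vanishes when either argument is $\lambda$. Symmetrizing $q$ and applying 4.1 gives (0.1). $\square$

**4.3. Proof of sufficiency in Theorem 0.1.** Choose a free subgroup $\Gamma_0\subset\Gamma$ of finite index with $C_i\Gamma_0C_i^{-1}\subset\Lambda_i$ for all $i$. Let it act diagonally on $Q_0=\overline\bigotimes_iR_{r_i\theta_i}$. The maps $y_i\mapsto C_iy_i$ and $g\mapsto(C_igC_i^{-1})_i$ embed $Q_0\rtimes\Gamma_0$ into the target. Also, $M_\theta(\Gamma)$ embeds into a matrix algebra over $M_\theta(\Gamma_0)$. So it suffices to embed $M_\theta(\Gamma_0)$ into a finite trace corner of $(Q_0\rtimes\Gamma_0)\bar\otimes B(\ell^2)$.

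Among the solutions $\lambda=(1,\lambda_1,\dots,\lambda_k)$ of (0.1) with at least one $\lambda_i\ne0$, choose one for which $\dim V_\lambda$ is minimal. Let $q$ be as in 4.1. We claim that the radical of $\Theta|_{V_\lambda}-q$ is exactly $\mathbb R\lambda$. Otherwise it contains a vector $\kappa$ with $\kappa_0=0$ and some $\kappa_j\ne0$. Choose $s$ so that $\lambda'=\lambda+s\kappa$ has $\lambda'_j=1$. Then $\lambda'$ is a solution by 4.1, and $V_{\lambda'}\subset V_\lambda\cap\{z_j=z_0\}\ne V_\lambda$, a contradiction.

Thus $(\Theta-q)\otimes[\cdot,\cdot]$ descends to a symplectic form $\beta_0$ on $W$. Let $\varrho_0$ be the Schrödinger representation of $W$ with cocycle $\chi(\beta_0/2)$; it is one dimensional if $W=0$. We need two standard properties.

- By the Stone–von Neumann theorem, composing $\varrho_0$ with a symplectic map, or multiplying it by a character of $W$, gives an equivalent representation.
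- The restriction of $\varrho_0$ to a lattice is a normal module of finite von Neumann dimension over the cocycle group von Neumann algebra of that lattice ([R2], [Be]).

Choose $L_1=mL_0$ on which $q\otimes[\cdot,\cdot]$ takes even integer values. Then $\varrho_0\circ\phi$ has cocycle $\chi(\Omega/2)$ on $L_1$. Induce it to a projective representation $(\varrho,\mathcal H)$ of $L$ with that cocycle.

The subgroup $L'=\{y_0=0\}$ has the cocycle of $Q_0^{\rm op}$. The group $L'+L_1$ has finite index in $L$, and $\phi$ maps $L'\cap L_1$ isomorphically onto a lattice in $W$. By Mackey's formula, $\varrho|_{L'}$ is a finite sum of representations induced from character twists of the restriction of $\varrho_0$ to this lattice. So $\mathcal H$ is a right $Q_0$-module of finite dimension. Its commutant $P_0$ carries a canonical finite trace and contains the unitaries $v_y=\varrho(y,0,\dots,0)$, which multiply like the $a_y\in R_\theta$.

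For $t\in(\mathbb R^2)^k$, the character $l\mapsto\chi(\sum_i[t_i,y_i-\lambda_iy_0])$ factors through $W$ on $L_1$. Multiplying $\varrho$ by it therefore gives an equivalent representation. The implementing unitary induces a trace preserving automorphism of $Q_0$, so it preserves the canonical trace of $P_0$. It multiplies $v_y$ by $\chi(-\sum_i\lambda_i[t_i,y])$. Since some $\lambda_i\ne0$, the trace of $v_y$ vanishes for $y\ne0$. Hence the $v_y$ generate a copy of $R_\theta$.

Every $g\in\Gamma_0$ preserves $L_1$ and acts symplectically on $W$, so $\varrho\circ g$ is equivalent to $\varrho$. Choosing intertwiners for free generators gives a unitary representation of $\Gamma_0$ on $\mathcal H$ that implements its action on $L$. Then $\mathcal H\otimes\ell^2\Gamma_0$ is a right $(Q_0\rtimes\Gamma_0)$-module of the same finite dimension. Its commutant $P_0\rtimes\Gamma_0$ contains $R_\theta\rtimes\Gamma_0$, as required. $\square$

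## 5. Examples

*Proof of Corollary 0.2.* Equation (0.1) reads $1\wedge\theta=r\,\lambda\wedge\lambda\theta'$.

Suppose first that $\theta'$ is irrational. Then both sides are non-zero, so they determine the same rational plane. Write $1=\lambda(c\theta'+d)$ and $\theta=\lambda(a\theta'+b)$ with $a,b,c,d$ rational. This gives
$$1\wedge\theta=(ad-bc)\,\lambda\wedge\lambda\theta',$$
so $r=ad-bc$. If $\theta'$ is rational, the equation says that $\theta$ is rational, and then $\theta=r\theta'+b$ for some $b\in\mathbb Q$. For the converse, take $\lambda=(c\theta'+d)^{-1}$ in the displayed identity. $\square$

*Proof of Corollary 0.3.* $1^\circ$. Put $K=\mathbb Q(\theta_j:j\in J)$. The natural map $\bigwedge^2_{\mathbb Q}\mathbb R\to\bigwedge^2_K\mathbb R$ kills the right side of (0.1). So $1$ and $\theta$ are dependent over $K$, that is, $\theta\in K$.

For the converse, let $\mathfrak a$ be the rational span of all the elements $\lambda\wedge\lambda\theta_j$. Consider the real numbers $\theta$ such that
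$$\lambda\theta\wedge\mu\equiv\lambda\wedge\mu\theta\pmod{\mathfrak a}\qquad\text{for all }\lambda,\mu\in\mathbb R.$$
They form a field, which contains every $\theta_j$ by polarization. Taking $\lambda=\mu=1$ shows that $1\wedge\theta\in\mathfrak a$ for each $\theta\in K$. Under the stated hypotheses this gives an equation (0.1). If the sum is empty, we add two terms that cancel.

$2^\circ$. Apply a $\mathbb Q(\theta)$-linear retraction $\mathbb R\to\mathbb Q(\theta)$ to (0.1). We may then assume that the $\lambda_i$ lie in $\mathbb Q(\theta)$, discarding those that become zero. Identify $\mathbb Q(\theta)\otimes_{\mathbb Q}\mathbb Q(\theta)$ with a subring of $\mathbb Q(x,y)$. The equation for the angle $F(\theta)$ becomes
$$\frac{F(x)-F(y)}{x-y}=\sum_ir_i\lambda_i(x)\lambda_i(y).$$
Write $F=F_1/F_2$ with $F_1,F_2$ coprime. After multiplication by $F_2(x)F_2(y)$, the left side is the Bézoutian of $F_1$ and $F_2$. Its coefficient matrix is rational, symmetric and non-singular, of size $\deg F$. So at least $\deg F$ terms are needed. Diagonalizing this matrix by a rational congruence gives an expression with exactly $\deg F$ terms. $\square$

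For instance, let $\Gamma=SL(2,\mathbb Z)$ and let $\theta$ be transcendental. Then $M_{\theta^n}(\Gamma)$ stably embeds into the $n$-th tensor power of $M_\theta(\Gamma)$ and into no smaller one. The factor $M_{\sqrt2}(\Gamma)$ stably embeds into no tensor power of $M_{\sqrt3}(\Gamma)$, finite or infinite. The group factor $L(\mathbb Z^2\rtimes\Gamma)$ stably embeds into no irrational rotation HT factor.

## APPENDIX: Realizing sets of angles

We use three results on free products of II₁ factors.

(a) For infinitely many free factors, $(*_iN_i)^t\cong *_iN_i^t$ ([DR]).

(b) If $P\subset N_1*N_2$ is diffuse and rigid, there is a unique partition $1=q_1+q_2$ in its relative commutant such that $Pq_i$ is unitarily conjugate into $N_i$ (Theorem 0.1 in [IPP]).

(c) If $P\subset qN_1q$ is diffuse, then its normalizer in $q(N_1*N_2)q$ lies in $qN_1q$, and $P\not\prec N_2$ (Theorem 1.2.1 in [IPP]).

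*Proof of Theorem 0.4.* The conditions are necessary by [NPS] and Corollary 0.2. The empty set is realized by the hyperfinite II₁ factor. A non-empty set $\mathcal S$ satisfying the conditions is stable under rational translations, hence infinite. Enumerate it as $\theta_1,\theta_2,\dots$ and put $N=*_iM_{\theta_i}(\Gamma)$. Clearly $\mathcal S\subset\mathcal S_\Gamma(N)$.

Let $\theta\in\mathcal S_\Gamma(N)$. By (a), $M=M_\theta(\Gamma)$ embeds unitally into $*_iN_i$, where $N_i=M_{\theta_i}(\Gamma)^t$ for some $t>0$. Put $P=R_\theta$. Applying (T) to the expectations onto finite free subproducts gives $P\prec N_1*\dots*N_m$ for some $m$.

Apply (b) to the decomposition $N_1*(*_{i>1}N_i)$. If $q_1=0$, then (c) conjugates all of $M$ into $*_{i>1}N_i$, and we repeat the argument there. By the last assertion of (c), this cannot happen $m$ times. So, after a conjugation, $Pq\subset N_i$ for some $i$ and some non-zero projection $q$ given by (b).

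The uniqueness in (b) shows that $q$ commutes with the normalizer of $P$, hence with $M$. Then (c) gives $Mq\subset N_i$. Thus $M_\theta(\Gamma)\hookrightarrow_sM_{\theta_i}(\Gamma)$, and Corollary 0.2 shows that $\theta\in\mathcal S$. $\square$
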